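\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[equation]{Example}
\newtheorem{ntn}[equation]{Notation}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sh}[1]{\langle #1\rangle}
\def\k{\mathbf{k}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}

\begin{document}
\title{Periodicity of Frobenius algebras of twisted period four}
\author{Claude}
\date{Autonomous unpublished manuscript}
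\maketitle

\begin{abstract}
The periodicity conjecture asserts that a finite-dimensional algebra with periodic simple modules is periodic as a bimodule. Enomoto disproved it with a weakly symmetric algebra of period four whose Cartan matrix has corank two. We show that, in positive characteristic, two is the exact threshold: the conjecture holds for all weakly symmetric algebras of period four and corank at most one. It also holds for all algebras of twisted period four with nonsingular Cartan matrix, or with at most two simple modules. Nothing is assumed about representation type. In characteristic zero, we show that a power of the twist is unipotent. As an application, Calabi-Yau Frobenius algebras of dimension three with nonsingular Cartan matrix are periodic in positive characteristic.
\end{abstract}
\tableofcontents

\section{Introduction}
Eu and Schedler \cite{ES} showed that the stable Hochschild cohomology of a \textit{periodic} Calabi-Yau Frobenius algebra is a Batalin-Vilkovisky (BV) algebra. Their Calabi-Yau condition gives periodicity only up to the Nakayama automorphism, so one would like to know when this automorphism has finite outer order.

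This is a case of a more general problem. Call $A$ \textit{twisted periodic} if $\Omega^n A \cong A_\sigma$ as bimodules, for some $n \geq 1$ and some automorphism $\sigma$. By \cite{GSS}, this amounts to periodicity of the simple modules. The \textit{periodicity conjecture} of Erdmann and Skowro\'nski \cite{ESk2} says that $A$ is then periodic. It was proved for algebras of finite type \cite{Du} and of polynomial growth \cite{BES}. For trivial extensions, it is studied in \cite{CDIM}, where finiteness of an outer automorphism group is used to remove the twist.

Period four is the case of algebras of quaternion type, of selfinjective Jacobian algebras \cite{HI}, and of the centrally extended preprojective algebras treated in \cite{ES}. It is also the case in which the conjecture was found to fail. Enomoto \cite{En} constructed a weakly symmetric counterexample of period four, over any algebraically closed field having a unit of infinite order. It has three simple modules, and its Cartan matrix has corank two.

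We show that, in positive characteristic, neither of these two numbers can be lowered.

\begin{thm}\label{main}
Let $A$ be a connected, nonsemisimple, finite-dimensional algebra over an algebraically closed field $\k$, with $\Omega^4 A \cong A_\sigma$. Let $C$ be its Cartan matrix. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $C$ is nonsingular. More generally, $C$ annihilates no nonzero vector fixed by all the permutations of the simple modules induced by $\Aut(A)$.
\item[(b)] $A$ is weakly symmetric, $\Omega^4 S \cong S$ for every simple module $S$, and $C$ has corank at most one.
\item[(c)] $A$ has at most two simple modules.
\end{enumerate}
Then some power of $\sigma$ is unipotent in $\Out(A)$. In particular, if $\k$ has positive characteristic, then $A$ is periodic.
\end{thm}

Symmetric algebras of period four with nonsingular Cartan matrix which are moreover \textit{tame} are the algebras of quaternion type. Their periodicity is studied in \cite{ESk1} by means of Erdmann's classification. Our proof uses no classification, and applies equally to wild algebras. We also obtain:
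\begin{itemize}
\item Periodicity of Calabi-Yau Frobenius algebras of dimension three satisfying (a), (b) or (c), in positive characteristic (Corollary \ref{cycor});
\item Periodicity in every characteristic, under the same hypotheses, if the relations are homogeneous and the quiver has no multiple arrows (Corollary \ref{zerocor});
\item The bound $\dim T \leq 1$ for all tori $T \subseteq \Out(A)$, if $C$ is nonsingular or (b) holds (Corollary \ref{rankcor}).
\end{itemize}

These results fall short of the main question left open by \cite{En}, namely whether the conjecture holds for all symmetric algebras. We also do not exclude a unipotent twist in characteristic zero. See \S\ref{qs}.

The idea of the proof is as follows. If no power of the twist is unipotent, then $A$ has a nontrivial grading in which the periodic resolutions do not drift. Take an oriented cycle of largest average degree. Since $A$ is finite-dimensional, some relation must cut this cycle, and such a relation has large degree. On the other hand, an Euler characteristic computation bounds the degrees of the relations by those of the arrows.

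The dictionary between gradings and tori in $\Out(A)$ is well known; see \cite{Ro}. The Euler characteristic identity is a graded form of one used by Bia\l kowski and Skowyrski \cite{BiS} to study quivers of period four. The argument with cycles is modelled on the familiar one for weighted homogeneous isolated singularities, where some partial derivative must be nonzero on each coordinate axis (cf.~\cite{Sa}).

\subsection{Definitions and Notation}
Throughout, $\k$ is algebraically closed, and $A$ is a connected, nonsemisimple, finite-dimensional $\k$-algebra with radical $J$. Modules are right modules. The permutations in (a) form a group which can only grow on passing to the basic algebra. The other hypotheses and the conclusions of Theorem \ref{main} are Morita invariant. So we assume that $A$ is basic.

\begin{ntn}
Let $e_i$, $i \in I$, be a complete set of primitive orthogonal idempotents. Put $P_i := e_iA$, with simple top $S_i$. Arrows $i \to j$ of the quiver $Q$ of $A$ lie in $e_iAe_j$. The Cartan matrix is $C_{ij} := \dim e_iAe_j$. For a graded module $X$, we let $X\sh{d}$ denote $X$ with all degrees raised by $d$.
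\end{ntn}

Syzygies $\Omega$ are always taken in minimal resolutions, and $\Omega^nA$ means the syzygy as a bimodule. The bimodule $A_\sigma$ is $A$ with its right action twisted by $\sigma$.

From now on, we assume that $\Omega^nA \cong A_\sigma$. Then $A$ is selfinjective \cite[Lemma 1.5]{GSS}. So $A^* \cong A_\eta$, where $\eta$ is the Nakayama automorphism, and the socle of $P_i$ is $S_{\pi(i)}$ for a permutation $\pi$. One calls $A$ \textit{weakly symmetric} if $\pi$ is the identity.

We have $\Omega^{nm}A \cong A_{\sigma^m}$, so $A$ is periodic if $\sigma$ has finite order in $\Out(A)$. Tensoring the bimodule resolution with $S_i$ gives $\Omega^nS_i \cong S_{\tau(i)}$ for a permutation $\tau$.

The quiver $Q$ is strongly connected. Indeed, every arrow $i \to j$ extends to a nonzero path ending at $\pi(i)$. There is also a path from each $l$ to $\pi(l)$. Hence there is a path from $j$ back to $i$.

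\section{General theory}
In this section the period $n$ is arbitrary. We reduce the periodicity problem to a statement about gradings, and then bring these gradings to a normal form. The facts about algebraic groups that we need are collected in Appendix \ref{app}.

\subsection{Gradings}
Let $\T_0 \subseteq \Aut(A)$ be the torus of conjugations by units $\sum c_ie_i$. Fix a maximal torus $\T \supseteq \T_0$ of $\Aut(A)$, with normalizer $N(\T)$.

The classes of $\sigma$ and $\eta$ are central in $\Out(A)$. This is because the bimodules $\Omega^nA$ and $A^*$ are unchanged, up to isomorphism, when both actions are twisted by one automorphism. By Lemma \ref{tori}, we may therefore assume that $\sigma, \eta \in N(\T)$.

The torus $\T$ fixes each $e_i$. Choose the arrows to be weight vectors for $\T$. This gives a $\T$-equivariant presentation $A = \k Q/\mathcal I$. Let $\mathfrak m \subset \k Q$ be the ideal generated by the arrows. Choose weight vectors in the spaces $e_i\mathcal Ie_j$ that lift a basis of $\mathcal I/(\mathcal I\mathfrak m + \mathfrak m\mathcal I)$, and call them the \textit{relations}. Each is a linear combination of paths of length at least two.

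\begin{defn}
By a \textit{grading} we mean a rational cocharacter $\chi$ of $\T$. It defines a $\Q$-grading of $A$ in which the $e_i$ have degree zero and the arrows and relations are homogeneous. It is \textit{inner} if it is a rational cocharacter of $\T_0$. Equivalently, each $e_iAe_j$ lies in degree $\phi_j - \phi_i$, for some function $\phi: I \to \Q$.
\end{defn}

Adding an inner grading does not change the degree of any oriented cycle. Conversely, since $Q$ is strongly connected, a grading in which all oriented cycles have degree zero is inner.

\begin{defn}
Fix an even $m \geq 2$ such that $\sigma^m$ fixes every $e_i$, and fix a vertex $1 \in I$. For a grading $\chi$, we have $\Omega^{nm}S_1 \cong S_1\sh{d}$ for some $d$. The \textit{drift} of $\chi$ is $g(\chi) := d/m$.
\end{defn}

The drift has another description. Automorphisms that fix the isomorphism class of $S_1$ act on the line $\Ext^{nm}_A(S_1,S_1)$ through an algebraic character $\gamma$. Inner automorphisms act trivially. The number $d$ is, up to sign, the pairing of $\gamma$ with $\chi$. In particular, $g$ is linear in $\chi$ and vanishes on inner gradings.

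\begin{prop}\label{reduce}
Suppose that no power of $\sigma$ is unipotent in $\Out(A)$. Then there is a non-inner grading $\chi$ of drift zero which is fixed by $N(\T)$ modulo inner gradings.
\end{prop}
\begin{proof}
Put $\rho := \sigma^m$ and $\ell := nm$, and write $S := S_1$. We first show that $\gamma(\rho) = 1$.

The isomorphism $\Omega^\ell A \cong A_\rho$ defines a morphism $A \to A_\rho[\ell]$ in the derived category of bimodules. Tensoring with it gives a natural transformation $\upsilon_X: X \to X_\rho[\ell]$. This commutes with shifts, since $\ell$ is even. We have $S_\rho = S$. The class $u := \upsilon_S \in \Ext^\ell_A(S,S)$ corresponds to an isomorphism $\Omega^\ell S \to S$, so $u^2 \neq 0$.

Apply naturality of $\upsilon$ to the morphism $u: S \to S[\ell]$ itself. This gives $u^2 = u_\rho \cdot u$, where $u_\rho = \gamma(\rho)^{\pm1}u$ is the twist of $u$ by $\rho$. Hence $\gamma(\rho) = 1$.

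Let $Z$ be the Zariski closure in $\Out(A)$ of the group generated by $\rho$. It is central in $\Out(A)$, and $\gamma$ is trivial on it. By hypothesis, its identity component is not unipotent, so $Z$ contains a nontrivial torus. This torus is central, so it lies in the image of $\T$ (Lemma \ref{tori}).

Lift one of its nonzero rational cocharacters to a grading $\chi$. Then $\chi$ is not inner, and $g(\chi) = 0$. By centrality, $N(\T)$ fixes $\chi$ modulo inner gradings.
\end{proof}

\subsection{A normal form}
Call an oriented cycle \textit{simple} if it passes through no vertex twice. Loops are included.

\begin{lemma}\label{normal}
Let $G \subseteq N(\T)$ be a subgroup containing $\sigma$ and $\eta$. Let $\chi$ be a non-inner grading of drift zero, fixed by $G$ modulo inner gradings. After changing the sign of $\chi$ if necessary, and adding an inner grading, the following hold:
\begin{enumerate}
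\item[(i)] $G$ acts on $A$ by graded automorphisms.
\item[(ii)] There is a $w > 0$ such that every arrow has degree at most $w$, and some simple cycle consists of arrows of degree $w$.
\item[(iii)] The socle of $A$ is concentrated in one degree $s$, and $s \geq 0$.
\item[(iv)] $\Omega^nS_i \cong S_{\tau(i)}$ as graded modules, with no shift, for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $i$, choose a path $p_i$ from $i$ to $\pi(i)$ that spans the socle of $P_i$. It has positive length. Concatenating these paths along the $\pi$-orbit of $1$ gives an oriented cycle in $Q$. Let $s$ be its degree divided by the size of the orbit. Adding an inner grading does not change $s$.

If $s \neq 0$, choose the sign of $\chi$ so that $s > 0$. If $s = 0$, choose it so that some oriented cycle has positive degree; this is possible because $\chi$ is not inner. In both cases, the maximum $w$ of the ratios (degree)/(length), taken over all oriented cycles, is positive. It is attained on a simple cycle $c$.

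Let $\phi_i$ be the maximum of $\deg(p) - w \cdot \operatorname{length}(p)$ over all paths $p$ starting at $i$, including the trivial one. The maximum exists, since removing a cycle from $p$ does not decrease this quantity. Every arrow $a: i \to j$ satisfies
\[
\deg(a) + \phi_j - \phi_i \leq w.
\]

So there are gradings congruent to $\chi$ modulo inner ones in which $J/J^2$ lies in degrees at most $w$. They form a convex set. The group $G$ preserves this set and acts on it through a finite quotient. Averaging, we may assume that $\chi$ belongs to the set and is fixed by $G$. This gives (i). Since $c$ still has average degree $w$, all of its arrows have degree $w$. This gives (ii).

Now $A_\sigma$ and $A_\eta$ are graded indecomposable bimodules. Graded indecomposable modules over a finite-dimensional graded algebra which are isomorphic as ungraded modules are isomorphic up to a shift \cite[Theorem 4.1]{GG}. Hence $\Omega^nA \cong A_\sigma\sh{g'}$ and $A^* \cong A_\eta\sh{-s'}$ for some $g'$ and $s'$.

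The second isomorphism shows that the socle of $A$ lies in degree $s'$, so $s' = s$. The first gives $\Omega^nS_i \cong S_{\tau(i)}\sh{g'}$ for all $i$, so $g' = g(\chi) = 0$.
\end{proof}

\subsection{Cycles and relations}
\begin{lemma}\label{cut}
Let $c$ be a simple cycle in $Q$. Then some relation contains, with nonzero coefficient, a path of length at least two all of whose arrows belong to $c$.
\end{lemma}
\begin{proof}
Let $Q_c$ be the subquiver formed by $c$, and let $\mathfrak m_c$ be its arrow ideal. Consider the surjection $\k Q \to \k Q_c$ that kills all other vertices and arrows. If the lemma fails, this map kills every relation.

By the choice of the relations, $\mathcal I$ is contained in the ideal they generate plus $\mathfrak m^r$, for every $r$. So $A$ surjects onto $\k Q_c/\mathfrak m_c^r$ for every $r$. These algebras have unbounded dimension, a contradiction.
\end{proof}

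\begin{cor}\label{big}
If a grading satisfies Lemma \ref{normal}(ii), then some relation has degree at least $2w$.
\end{cor}
\begin{proof}
Apply Lemma \ref{cut} to a simple cycle whose arrows have degree $w$.
\end{proof}

\section{Period four}
We now take $n = 4$. The goal of this section is the following result, from which Theorem \ref{main} will follow quickly.

\begin{thm}\label{grad}
Let $G \subseteq N(\T)$ be a subgroup containing $\sigma$ and $\eta$. Suppose either that $C$ annihilates no nonzero $G$-fixed vector, or that hypothesis (b) of Theorem \ref{main} holds. Then every grading of drift zero which is fixed by $G$ modulo inner gradings is inner.
\end{thm}

Suppose that there is a non-inner such grading, and put it in the normal form of Lemma \ref{normal}. After rescaling, all degrees are integers. In each of the two cases, we will show that every relation has degree at most $w$. This contradicts Corollary \ref{big}.

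\subsection{The Euler characteristic}
Define $I \times I$ matrices over $\Z[q^{\pm1}]$ by
\[
C_{ij}(q) := \sum_d \dim(e_iAe_j)_d\, q^d, \qquad
M_{ij}(q) := \sum_{\substack{\text{arrows}\\ a: i \to j}} q^{\deg a}, \qquad
R_{ij}(q) := \sum_{\substack{\text{relations}\\ r: i \to j}} q^{\deg r}.
\]
By Lemma \ref{normal}(iv), the minimal resolution of $S_i$ gives an exact sequence of graded modules
\begin{equation}\label{res}
0 \to S_{\tau(i)} \to F_3 \to F_2 \to F_1 \to F_0 \to S_i \to 0.
\end{equation}
Here $F_0 = P_i$. The graded multiplicities of $P_j$ in $F_1$ and $F_2$ are $M_{ij}(q)$ and $R_{ij}(q)$; for the latter, see \cite{Bo}.

Since $A$ is selfinjective, \eqref{res} is also the beginning of the minimal injective resolution of $S_{\tau(i)}$. In particular, $F_3$ is the injective hull of $S_{\tau(i)}$. By Lemma \ref{normal}(iii), $F_3 = P_{\pi^{-1}\tau(i)}\sh{-s}$.

For a permutation $\theta$, let $[\theta]$ be the matrix with entries $[\theta]_{ij} = \delta_{\theta(i),j}$. Taking graded dimension vectors in \eqref{res}, we obtain
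\begin{equation}\label{euler}
E(q)\,C(q) = 1 - [\tau], \qquad E(q) := 1 - M(q) + R(q) - q^{-s}[\pi^{-1}\tau].
\end{equation}

\subsection{The nonsingular case}
Suppose that $C$ annihilates no nonzero $G$-fixed vector. By Lemma \ref{normal}(i), the matrices $E(q)$ and $C(q)$ commute with the permutations of $I$ induced by $G$.

So $C(q)$ acts on the space of $G$-fixed row vectors. The determinant of this action is a Laurent polynomial. It is nonzero at $q = 1$, because there the action is adjoint to that of $C$ on $G$-fixed column vectors. Hence $C(q)$ acts injectively.

Let $v$ be the sum of the rows of $E(q)$. It is fixed by $G$, and \eqref{euler} gives $v\,C(q) = 0$. Therefore $v = 0$. Summing its entries, we find
\begin{equation}
|I| + \sum_{\text{relations } r} q^{\deg r} = \sum_{\text{arrows } a} q^{\deg a} + |I|\,q^{-s}.
\end{equation}
Thus the degree of each relation is either the degree of an arrow or $-s$. Since $s \geq 0$, it is at most $w$. This proves Theorem \ref{grad} in the first case.

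\subsection{The case of corank one}
Now assume (b), so that $\pi$ and $\tau$ are both the identity.

Read \eqref{res} as an injective resolution of $S_i$. The injective hull of $S_j\sh{d}$ is $P_j\sh{d-s}$. Its multiplicity in $F_2$ is the dimension of the degree-preserving part of $\Ext^1_A(S_j\sh{d}, S_i)$. This is the number of arrows $j \to i$ of degree $-d$. Therefore
\begin{equation}\label{dual}
R_{ij}(q) = q^{-s}M_{ji}(q^{-1}), \qquad \text{and so} \qquad E_{ij}(q) = -q^{-s}E_{ji}(q^{-1}).
\end{equation}

The corank of $C(q)$ over $\Q(q)$ is at most that of $C = C(1)$, hence at most one. By \eqref{euler}, $E(q)C(q) = 0$. So $E(q)$ has rank at most one, and
\begin{equation}\label{minor}
E_{ij}E_{ji} = E_{ii}E_{jj} \qquad \text{for all } i, j \in I.
\end{equation}

\begin{lemma}\label{loops}
If $s = 0$, every loop has degree zero. If $s > 0$, every loop has degree strictly between $-s/2$ and $0$.
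\end{lemma}
\begin{proof}
Fix a vertex $i$ which has a loop. Apply Lemma \ref{cut} to a loop at $i$ of degree $d$. By \eqref{dual}, there are an integer $r \geq 2$ and a loop at $i$ of degree $d'$ such that
\begin{equation}\label{loopeq}
d' = -s - rd.
\end{equation}
If $s = 0$, choosing $|d|$ maximal shows that $d = 0$.

Suppose that $s > 0$. Let $d_+$ and $d_-$ be the largest and smallest degrees of loops at $i$. If $d_+ \geq 0$, then \eqref{loopeq} for $d_+$ gives $d_- \leq -s - 2d_+ < 0$. Then \eqref{loopeq} for $d_-$ gives
\[
d_+ \geq -s - 2d_- \geq s + 4d_+,
\]
which is impossible. Hence $d_+ < 0$. Now \eqref{loopeq} for $d_-$ gives $-s - 2d_- \leq d_+ < 0$, that is, $d_- > -s/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grad} under hypothesis (b)]
First suppose that $s = 0$. By Lemma \ref{loops} and \eqref{dual}, all $E_{ii}$ vanish. Then \eqref{minor} and \eqref{dual} give $E_{ij}(q)E_{ij}(q^{-1}) = 0$ for all $i, j$. So $E = 0$, that is, $R = M$. Every relation thus has degree at most $w$.

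Now suppose that $s > 0$. By Lemma \ref{loops} and \eqref{dual}, every relation from a vertex to itself has degree strictly between $-s$ and $-s/2$. In particular, its degree is at most $w$. Moreover, the highest term of each $E_{ii}$ is $1$.

Let $i \neq j$, so that $E_{ij} = R_{ij} - M_{ij}$. By \eqref{minor}, the highest terms of $E_{ij}$ and $E_{ji}$ are $\epsilon q^t$ and $\epsilon q^{-t}$, for some $t \in \Z$ and one sign $\epsilon = \pm1$. We claim that $\epsilon = -1$.

Suppose that $\epsilon = 1$. By \eqref{dual}, the lowest terms of $E_{ij}$ and $E_{ji}$ are $-q^{t-s}$ and $-q^{-t-s}$. So there are arrows $i \to j$ and $j \to i$ of degrees $t-s$ and $-t-s$. Let $a: i \to j$ and $b: j \to i$ be arrows of least degree. Then $\deg(ab) \leq -2s$.

Since the lowest coefficient of $E_{ij}$ is negative, every relation from $i$ to $j$ has degree at least $\deg a$. In the same way, every relation from $j$ to $i$ has degree at least $\deg b$. Now consider a path of length at least two along the cycle $ab$:
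\begin{itemize}
\item If it is closed, its degree is at most $-2s$;
\item If it goes from $i$ to $j$, its degree is at most $\deg a - 2s$;
\item If it goes from $j$ to $i$, its degree is at most $\deg b - 2s$.
\end{itemize}
In each case, its degree is smaller than that of every relation with the same endpoints. So no such path occurs in a relation, contrary to Lemma \ref{cut}. This proves the claim.

The highest coefficient of $R_{ij} - M_{ij}$ is thus negative. Hence no relation from $i$ to $j$ has degree greater than that of every arrow from $i$ to $j$. So again all relations have degree at most $w$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{tori}, $N(\T)$ and $\Aut(A)$ induce the same permutations of $I$. So, under (a) or (b), Theorem \ref{grad} applies with $G = N(\T)$. By Proposition \ref{reduce}, a power of $\sigma$ is unipotent in $\Out(A)$.

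Assume (c). Suppose first that $\Aut(A)$ permutes the simple modules transitively. The fixed vectors are then the multiples of $(1,\ldots,1)$, which $C$ does not annihilate, so (a) holds. Otherwise, there are two simple modules and every automorphism fixes both. Then $\pi$ and $\tau$ are trivial. As $C \neq 0$, (b) holds.

Finally, in positive characteristic, a unipotent element of a linear algebraic group has finite order.
\end{proof}

\begin{cor}\label{rankcor}
Suppose that $\Omega^4A \cong A_\sigma$, and that $C$ is nonsingular or (b) holds. Then every torus in $\Out(A)$ has dimension at most one.
\end{cor}
\begin{proof}
Let $G$ be generated by $\sigma$ and $\eta$. These are central in $\Out(A)$, so $G$ fixes every grading modulo inner ones. By Theorem \ref{grad}, the linear form $g$ is injective on the space of gradings modulo inner gradings. The dimension of this space is that of a maximal torus of $\Out(A)$.
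\end{proof}

\section{Applications and examples}
\subsection{Calabi-Yau Frobenius algebras}
Put $A^\vee := \Hom_{A^e}(A, A^e)$. Then $A^\vee \cong A_{\eta^{-1}}$ by \cite[\S2.1]{ES}. A Calabi-Yau Frobenius algebra of dimension three satisfies $A^\vee \simeq \Omega^4A$ in the stable bimodule category.

\begin{cor}\label{cycor}
Let $\k$ have positive characteristic. Let $A$ be Calabi-Yau Frobenius of dimension three, satisfying (a), (b) or (c). Then its Nakayama automorphism has finite outer order, and $A$ is periodic.
\end{cor}
\begin{proof}
Neither $A^\vee$ nor $\Omega^4A$ has a projective summand, so the two bimodules are isomorphic. Apply Theorem \ref{main} with $\sigma = \eta^{-1}$.
\end{proof}

So the results of \cite[\S2.3]{ES} on periodic Calabi-Yau Frobenius algebras, including the BV structure, apply to all of these algebras.

The hypothesis $\Omega^4A \cong A_\sigma$ holds whenever $\Omega^4$ permutes the simple modules \cite[Theorem 1.4]{GSS}. Theorem \ref{main} therefore applies to those selfinjective Jacobian algebras \cite{HI} that satisfy (a), (b) or (c). The same is true, more generally, of selfinjective $E$-symmetric algebras \cite[Proposition 1.6]{BS}.

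In characteristic zero, we can remove the remaining unipotent twist in the following situation.

\begin{cor}\label{zerocor}
Let $A$ be as in Theorem \ref{main}, over a field of any characteristic. Suppose that $A$ is graded by path length, and that there is at most one arrow from $i$ to $j$ for all $i, j$. Then $A$ is periodic.
\end{cor}
\begin{proof}
Grade $X := \Omega^4A$ using path length. Each $e_iX$ is a shifted copy of $P_{\tau(i)}$. Choose a homogeneous generator $x_i \in e_iXe_{\tau(i)}$, and put $x := \sum x_i$. The rule $ax = x\psi(a)$ defines an automorphism $\psi$, whose outer class is that of $\sigma$ or of its inverse.

For an arrow $a$, the element $\psi(a)$ is homogeneous and nonzero modulo $J^2$. So it has degree one, and is a multiple of an arrow. Hence some power of $\psi$ fixes the vertices and rescales the arrows. This power is semisimple. By Theorem \ref{main}, a further power is also unipotent in $\Out(A)$, and is therefore trivial there.
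\end{proof}

\subsection{Sharpness and questions}\label{qs}
\begin{exam}
Enomoto's algebra $\Lambda(q)$ \cite[Theorem A]{En} has three simple modules, all of period four. It is not periodic when $q$ has infinite order, which can happen in every characteristic. His basis of paths shows that it is weakly symmetric, and that all nine entries of its Cartan matrix equal $4$. So the corank is two. Thus the bounds in (b) and (c) are both optimal, and (a) cannot be omitted.
\end{exam}

The algebra $\Lambda(1)$ is symmetric and periodic \cite{En}. Our method excludes the gradings on which a semisimple twist must live. It says nothing about the twist once such gradings exist, as they do for $\Lambda(1)$. This leaves the following questions.

\begin{ques}
Is every symmetric algebra of twisted period four periodic when its Cartan matrix has corank at least two?
\end{ques}
\begin{ques}
In characteristic zero, can an algebra as in Theorem \ref{main} have a nontrivial unipotent twist?
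\end{ques}

\appendix
\section{Tori of automorphisms}\label{app}
\subsection{The maximal torus and its normalizer}
We regard $\Aut(A)$ as a reduced linear algebraic group. The subgroup $\Inn(A)$ is closed, connected and normal, so $\Out(A)$ is also a linear algebraic group. We use three standard facts from \cite[\S\S8, 11]{Bor}:
\begin{itemize}
\item Maximal tori are conjugate under the identity component;
\item A surjective homomorphism takes maximal tori to maximal tori;
\item The normalizer of a torus acts on it through a finite group.
\end{itemize}

\begin{lemma}\label{tori}
\begin{enumerate}
\item[(i)] The identity component of $\T \cap \Inn(A)$ is $\T_0$. The image of $\T$ in $\Out(A)$ is a maximal torus, and contains every central torus.
\item[(ii)] $N(\T)$ permutes the $e_i$, and $\T$ fixes them. Every permutation of the simple modules induced by $\Aut(A)$ is induced by $N(\T)$.
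\item[(iii)] Every central element of $\Out(A)$ has a representative in $N(\T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The group $A^\times$ is the semidirect product of the torus of units $\sum c_ie_i$ with the unipotent group $1 + J$. So $\T_0$ is a maximal torus of $\Inn(A)$, which gives the first statement. The second follows from the facts recalled above.

(ii) By (i), $N(\T)$ normalizes $\T_0$. So it preserves the fixed subalgebra $A^{\T_0} = \prod_i e_iAe_i$. The $e_i$ are the primitive central idempotents of this subalgebra. Hence $N(\T)$ permutes them, and the connected group $\T$ fixes them. By conjugacy of maximal tori, $\Aut(A) = \Aut(A)^0\,N(\T)$. The connected group $\Aut(A)^0$ fixes the isomorphism class of each simple module, which gives the last statement.

(iii) If $\psi$ is central in $\Out(A)$, then $\psi\T\psi^{-1}$ is a maximal torus of the connected group $\Inn(A)\,\T$. It is thus conjugate to $\T$ by an inner automorphism.
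\end{proof}

\end{document}
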